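\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ped}{\operatorname{Ped}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ev}{\operatorname{ev}}
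\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\par\nobreak\noindent}

\title{\'Etale groupoid models for the KMS weights of arbitrary flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every flow on a separable $C^{*}$-algebra has the same bundle of KMS weights, with the same flows of weights, as a diagonal flow on the $C^{*}$-algebra of a principal amenable \'etale groupoid. For unital or simple algebras the groupoid can be taken minimal. We then determine which bundles of KMS weights exist, extending the theorem of Bratteli, Elliott and Kishimoto to non-unital algebras, and we show that the possible sets of inverse temperatures are exactly the analytic sets.
\end{abstract}

\maketitle

\section{Introduction}

A flow on a $C^{*}$-algebra has a cone of $\beta$-KMS weights for each inverse temperature $\beta$, and for $\beta\neq0$ each extremal weight generates a factor. The cones, their variation with $\beta$ and the factors make up the equilibrium theory of the flow. For unital algebras the cones are understood. By the work of Bratteli, Elliott and Kishimoto \cite{BEK1,BEK2}, completed in \cite{ET,EST}, the KMS states form a proper simplex bundle, and every such bundle occurs. The flows built in \cite{BEK1,ET} are periodic, so type $\mathrm{III}_{1}$ never appears, and the factors are not prescribed. For non-unital algebras we know of no such characterisation. The closest result is due to Christensen \cite{C}: when the fixed-point algebra contains an approximate identity, the $\beta$-KMS weights form a lattice which is a projective limit of cones of bounded functionals. Thomsen's book \cite{Th} gives an account of the general theory.

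Many of the known examples are diagonal flows $\alpha^{c}$, defined by a continuous homomorphism $c:\G\to\R$ on an \'etale groupoid. Their KMS weights are described in terms of quasi-invariant measures by theorems of Renault, Neshveyev and Christensen \cite{Re,N,C}. It is natural to ask how much of the general theory these examples can see. Thomsen found a rich supply of KMS weights on graph algebras \cite{Th2}, and Christensen and Vaes showed that every closed set is the set of inverse temperatures of a diagonal flow \cite{CV}. For von Neumann algebras the analogous question has a complete answer, since every injective factor comes from an ergodic transformation \cite{Co,Kr1,Ha}. This paper gives a topological counterpart, which treats all KMS weights at all temperatures at once. We will
\begin{itemize}
\item show that every flow on a separable $C^{*}$-algebra $A$ has the same bundle of KMS weights, with the same flows of weights, as a diagonal flow on a principal amenable ample groupoid. When $A$ is nuclear the corresponding type III factors are isomorphic (Theorem \ref{tmain});
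\item show that when $A$ is unital or simple the groupoid can be chosen minimal, with the Cantor set as unit space (Theorem \ref{tmin});
\item prove that the bundles of KMS weights are exactly the projective limits of sequences of cones over proper simplex bundles, and that the sets of inverse temperatures are exactly the analytic subsets of $\R$ (Theorem \ref{tbundle} and Corollary \ref{canalytic}); and
\item show that for a flow with one KMS state at each $\beta$, the type $\mathrm{III}_{\lambda}$ can be prescribed freely at all rational $\beta\neq 0$, and that the possible sets of $\beta\neq0$ with type $\mathrm{III}_{1}$ are exactly the $G_{\delta}$ sets (Corollary \ref{ctypes}).
\end{itemize}
The models reproduce the equilibrium theory only. We make no claim about conjugacy of flows.

The proofs rest on two technical results. All of the data above can be read off from the cone of traces on $A\rtimes_{\alpha}\R$ with its dual flow. The first result, Proposition \ref{priesz}, shows that this cone is the dual of an ordered vector space with Riesz interpolation, built from the Pedersen ideal in the spirit of Cuntz and Pedersen \cite{CP}.

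The second result, Theorem \ref{treal}, realises every such cone by a groupoid. As in \cite{BEH,BEK1} we begin with a dimension group. We lift the flow to an AF equivalence relation at just two rationally independent times, and combine the two lifts by means of the Cuntz groupoid. A Choquet--Deny argument then recovers the whole flow. On the level of algebras this is a generalised quasi-free flow on a Cuntz--Pimsner algebra. The model for it is the theorem of Kishimoto and Kumjian \cite{KK} on the unique trace of the crossed product of a Cuntz algebra by a quasi-free flow. Traces for flows on Cuntz--Pimsner algebras have also been analysed by Suzuki \cite{Su} and by Mukohara and Suzuki \cite{MS}.

\section{Background}\label{sback}

Flows are considered on non-zero separable $C^{*}$-algebras. KMS weights are defined as in Definition 2.1 of \cite{C}, so the zero weight is included. \'Etale groupoids are second countable, locally compact and Hausdorff, and they are called \emph{ample} when the unit space is totally disconnected.

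\subsection{Ordered vector spaces}
An ordered abelian group has \emph{interpolation} if, whenever $v_{i}\leq w_{j}$ for $i,j\in\{1,2\}$, there is an $h$ with $v_{i}\leq h\leq w_{j}$ for all $i,j$. The space $\Aff(\Delta)$ of continuous affine functions on a Choquet simplex has interpolation in the pointwise order, by Corollary II.3.11 in \cite{Al}.

\begin{defn}\label{dint}
An \emph{interpolation space} is a real ordered vector space $V$ with interpolation for which there are separable normed spaces $E_{n}$, linear maps $j_{n}:E_{n}\to V$ and elements $u_{n}\in V_{+}$, $n\in\N$, such that
\begin{equation}\label{esep}
V=\bigcup_{n}j_{n}(E_{n})\quad\text{and}\quad \pm j_{n}(x)\leq\lVert x\rVert u_{n}\ \text{ for } x\in E_{n}.
\end{equation}
We give the cone $V^{*}_{+}$ of positive linear functionals the topology of pointwise convergence.
\end{defn}

Condition \eqref{esep} implies $V=V_{+}-V_{+}$, so $V_{+}^{*}$ is a lattice by the Riesz--Kantorovich theorem.

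\begin{lemma}\label{lD}
Let $V$ be an interpolation space, and let countably many elements and order automorphisms of $V$ be given. There is a countable $\Q$-subspace $D\subseteq V$, containing these elements and invariant under these automorphisms and their inverses, such that
\begin{enumerate}
\item $D$ is a dimension group, and every element of $V$ is dominated by one of $D_{+}$;
\item restriction is a homeomorphism of $V^{*}_{+}$ onto the cone $\Hom_{+}(D,\R)$ of positive homomorphisms.
\end{enumerate}
In particular $V^{*}_{+}$ is Polish, and its pointwise bounded subsets are relatively compact.
\end{lemma}

\begin{proof}
Start with the given elements, the $u_{n}$, and the images of countable dense subsets of the $E_{n}$. Close up under rational linear combinations, the automorphisms and their inverses, and a choice of interpolants. The resulting countable space $D$ satisfies (1).

For $v\in V$ there is a $u\in D_{+}$ such that for each rational $\varepsilon>0$ some $d\in D$ satisfies $\pm(v-d)\leq\varepsilon u$. For $\tau\in\Hom_{+}(D,\R)$ we therefore have
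\[
\sup\{\tau(d): d\in D,\ d\leq v\}=\inf\{\tau(d):d\in D,\ d\geq v\}.
\]
The common value defines the unique positive linear extension of $\tau$. The estimate $|\tau(v)-\tau(d)|\leq\varepsilon\tau(u)$ shows that it depends continuously on $\tau$. Finally, $\Hom_{+}(D,\R)$ is closed in $\R^{D}$.
\end{proof}

\subsection{KMS weights and traces}
Let $C$ be a topological cone with a flow, written $\tau\mapsto\tau\circ\theta_{t}$. Its \emph{bundle of eigenvectors} is
\[
\E(C)=\{(\beta,\tau)\in\R\times C\ :\ \tau\circ\theta_{t}=e^{\beta t}\tau\text{ for all }t\in\R\}.
\]
For $(\beta,\tau)\in\E(C)$ the interval $[0,\tau]=\{\tau'\in C:\tau-\tau'\in C\}$ carries the \emph{local flow} $\tau'\mapsto e^{-\beta t}\tau'\circ\theta_{t}$. Isomorphisms of cones are additive, positively homogeneous homeomorphisms. An isomorphism of bundles is a homeomorphism over $\R$ which is an isomorphism of cones on each fibre.

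Let $\alpha$ be a flow on $A$ and set $B=A\rtimes_{\alpha}\R$. Write $e^{itH}$ for the canonical unitaries implementing $\alpha$, and let $\gamma$ be the dual flow, $\gamma_{t}(af(H))=af(H-t)$. Let $T(B)$ be the cone of densely defined lower semi-continuous traces on $B$, with the topology of pointwise convergence on the Pedersen ideal $\Ped(B)$.

Let $\psi\neq0$ be a $\beta$-KMS weight and $M_{\psi}=\pi_{\psi}(A)''$. Then $\psi$ and $\alpha$ extend to a normal faithful semi-finite weight $\tilde\psi$ and a flow $\tilde\alpha$ on $M_{\psi}$, and the modular group of $\tilde\psi$ is $\tilde\alpha_{-\beta t}$, by Theorem 2.3 in \cite{C}. The dual weight $\hat\psi$ on $N_{\psi}=M_{\psi}\rtimes_{\tilde\alpha}\R$ has modular group $\operatorname{Ad}e^{-i\beta tH}$. Hence $\tilde\tau=\hat\psi(e^{\beta H}\,\cdot\,)$ is a normal faithful semi-finite trace. Let $\tau_{\psi}$ be its pull-back to $B$, and put $\tau_{0}=0$. We use the following theorem, which originates with Vigand Pedersen \cite{VP} and Kishimoto and Kumjian \cite{KK}. See \cite{Th} for a complete treatment.

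\begin{thm}\label{tVP}
For each $\beta\in\R$ the map $\psi\mapsto\tau_{\psi}$ is an additive and positively homogeneous bijection from the $\beta$-KMS weights for $\alpha$ onto $\{\tau\in T(B):\tau\circ\gamma_{t}=e^{\beta t}\tau\text{ for all }t\}$. For $a\in A_{+}$ and real $f\in C_{c}(\R)$,
\begin{equation}\label{edual}
\tau_{\psi}(f(H)af(H))=\psi(a)\int_{\R}f(\xi)^{2}e^{\beta\xi}\,d\xi .
\end{equation}
\end{thm}

We identify $\psi$ with $\tau_{\psi}$ and call $\W(A,\alpha):=\E(T(B))$ the \emph{bundle of KMS weights}. Corollary \ref{ctop} will show that its topology is the one used in \cite{C}, whenever that is defined.

Recall that the \emph{flow of weights} of a von Neumann algebra is the dual action on the centre of its crossed product by a modular group \cite{CT}.

\begin{lemma}\label{lflow}
Let $\psi\neq0$ be a $\beta$-KMS weight with $\beta\neq0$. The map $z\mapsto\tilde\tau(z\,\cdot\,)$ is an affine order isomorphism of $\{z\in Z(N_{\psi}):0\leq z\leq1\}$ onto $[0,\tau_{\psi}]$. It carries the flow of weights of $M_{\psi}$ at time $r$ to the local flow at time $r/\beta$.
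\end{lemma}

\begin{proof}
The image of $B$ is $\sigma$-weakly dense in $N_{\psi}$ and $\tau_{\psi}$ is densely defined, so the GNS space of $\tau_{\psi}$ is $L^{2}(N_{\psi},\tilde\tau)$. A trace dominated by $\tau_{\psi}$ is given by a unique operator $0\leq z\leq1$ on this space which commutes with left and right multiplications, and such a $z$ is central. The converse is clear.

Since $\beta\neq0$, the algebra $N_{\psi}$ is the crossed product of $M_{\psi}$ by the modular group, and the corresponding dual action is $r\mapsto\gamma_{-r/\beta}$. It remains to note that $e^{-\beta t}\tilde\tau(z\gamma_{t}(x))=\tilde\tau(\gamma_{-t}(z)x)$.
\end{proof}

An affine order isomorphism between the unit intervals of two abelian von Neumann algebras extends to a $*$-isomorphism. Thus $\beta$ and the local flow determine the flow of weights. The fixed points of the flow of weights form $Z(M_{\psi})$, so $M_{\psi}$ is a factor if and only if $\psi$ is extremal.

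\begin{defn}
Flows $(A,\alpha)$ and $(A',\alpha')$ are \emph{KMS equivalent} if there is an isomorphism of bundles $\Phi:\W(A,\alpha)\to\W(A',\alpha')$ such that $M_{\psi}$ and $M_{\Phi(\psi)}$ have isomorphic flows of weights for all $\beta\neq0$ and all $\beta$-KMS weights $\psi\neq0$.
\end{defn}

\subsection{Groupoids}
Let $\G$ be an \'etale groupoid with unit space $X$ and let $c:\G\to\R$ be a continuous homomorphism. The diagonal flow on $C^{*}(\G)$ is given by $\alpha^{c}_{t}(f)(g)=e^{itc(g)}f(g)$. The skew product $\G\times_{c}\R$ is the \'etale groupoid over $X\times\R$ in which $(g,\xi)$ has range $(r(g),\xi)$ and source $(s(g),\xi-c(g))$. By Section II.5 in \cite{Re},
\[
C^{*}(\G)\rtimes_{\alpha^{c}}\R\cong C^{*}(\G\times_{c}\R),
\]
and $H$ corresponds to the coordinate function $\xi$. Let $\M(\G,c)$ be the cone of Radon measures on $X\times\R$ that are invariant under $\G\times_{c}\R$. It carries the vague topology and the flow $(m\circ\gamma_{t})(U\times I)=m(U\times(I+t))$.

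For degenerate cases we fix the groupoid $\G_{\infty}$ of a free minimal amenable action of the free group $\mathbb{F}_{2}$ on the Cantor set \cite{RS}. It has no invariant probability measure, so $\M(\G_{\infty},0)=\{0\}$.

\section{Traces and the Pedersen ideal}\label{sped}

The aim of this section is to describe $T(B)$ and its flow in order theoretic terms.

\begin{defn}
A \emph{Riesz flow} is an interpolation space $V$ with a one-parameter group $\theta$ of order automorphisms such that $(t,\tau)\mapsto\tau\circ\theta_{t}$ is continuous on $\R\times V^{*}_{+}$.
\end{defn}

Joint continuity yields a Harnack inequality.

\begin{lemma}\label{lharnack}
Let $(V,\theta)$ be a Riesz flow and $v\in V_{+}$. There are $v'\in V_{+}$ and $f\in C_{c}(\R)_{+}$ with
\[
\tau(v)\leq\int_{\R}f(t)\,\tau(\theta_{t}v')\,dt\quad\text{for all }\tau\in V_{+}^{*}.
\]
\end{lemma}

\begin{proof}
The set $\{(t,\tau):\tau(\theta_{-t}v)<1\}$ is a neighbourhood of $(0,0)$. Since $V$ is directed, it contains $(-\eta,\eta)\times\{\tau:\tau(v')<1\}$ for some $\eta>0$ and $v'\in V_{+}$. By homogeneity $\tau(\theta_{-t}v)\leq\tau(v')$ for all $\tau$ and $|t|<\eta$. Replace $\tau$ by $\tau\circ\theta_{t}$ and integrate against a probability density supported in $(-\eta,\eta)$.
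\end{proof}

We recall three facts about $P=\Ped(B)$ from Section 5.6 in \cite{Ped}. It is the smallest dense ideal of $B$. It contains the hereditary $C^{*}$-subalgebra generated by any finite subset of $P$. Restriction to $P$ identifies $T(B)$ with the positive tracial functionals on $P$.

\begin{prop}\label{priesz}
Let $\gamma$ be a flow on a separable $C^{*}$-algebra $B$. There is a Riesz flow $(V,\theta)$ such that $V^{*}_{+}$ is equivariantly isomorphic to $T(B)$.
\end{prop}

\begin{proof}
Call a hereditary $C^{*}$-subalgebra \emph{small} if it is generated by a finite subset of $P$. The small subalgebras form a directed family with union $P$. For self-adjoint $a\in P$ write $a\succeq0$ if $a$ lies in a small subalgebra $E$ such that $\omega(a)\geq0$ for all bounded positive traces $\omega$ on $E$. This condition persists when $E$ is enlarged. Let $V$ be the ordered vector space obtained from $P_{sa}$ by dividing out the elements with $\pm a\succeq0$. The flow $\gamma$ induces a group $\theta$ of order automorphisms of $V$.

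Every $\tau\in T(B)$ is bounded on small subalgebras and so defines an element of $V_{+}^{*}$. Conversely, an element of $V_{+}^{*}$ gives a functional on $P$ that is positive and vanishes on commutators. Hence $V^{*}_{+}=T(B)$ as topological cones.

To check interpolation, let $a_{i}\preceq b_{j}$ for $i,j\in\{1,2\}$, and let $E$ be a small subalgebra witnessing all four relations. The tracial states of $E+\mathbb{C}1$, with a new unit adjoined, form a Choquet simplex $\Delta$, and every function in $\Aff(\Delta)$ comes from a self-adjoint element \cite{CP}. So there are $h\in E_{sa}$ and $r\in\R$ with $a_{i}\leq h+r1\leq b_{j}$ as functions on $\Delta$. Evaluating at the character with kernel $E$ gives $r=0$. Thus $a_{i}\preceq h\preceq b_{j}$.

For \eqref{esep}, take any approximate identity $\{e_{n}\}$ of $B$ with $e_{n}e_{n+1}=e_{n}$, and let $B_{n}=\overline{e_{n}Be_{n}}$. These subalgebras are small. The elements $xby$ with $x,y\in B$ and $b\in\bigcup_{n}B_{n}$ span a dense ideal contained in $P$, so they span $P$. If $b\in B_{n}$, then $xby=(xb)(e_{n+1}y)$ differs from $e_{n+1}yxb\in B_{n+1}$ by a commutator in $P$. Therefore
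\begin{equation}\label{erep}
\text{every element of $V$ is represented by some } a\in (B_{n})_{sa}.
\end{equation}
Such an $a$ satisfies $\pm a\leq\lVert a\rVert e_{n+1}$, which gives \eqref{esep}.

It remains to prove joint continuity. Let $b\in(B_{n})_{+}$ and $e=e_{n+1}$. Since $be=b$,
\[
\tau(\gamma_{t}b)-\tau(b)=\tau\big(\gamma_{t}(b)(\gamma_{t}e-e)\big)+\tau\big((\gamma_{t}b-b)e\big).
\]
We have $|\tau(yz)|\leq\lVert z\rVert\tau(y)$ for $y\in P_{+}$ and $z\in B$. When $\delta_{t}=\lVert\gamma_{t}e-e\rVert<1$ it follows that
\[
|\tau(\gamma_{t}b)-\tau(b)|\leq(1-\delta_{t})^{-1}\big(\delta_{t}\tau(b)+\lVert\gamma_{t}b-b\rVert\tau(e)\big).
\]
Together with \eqref{erep} this gives continuity at every point $(0,\tau)$, and hence everywhere.
\end{proof}

The same proof lets us compare topologies.

\begin{cor}\label{ctop}
\begin{enumerate}
\item If $\G$ is principal, then $T(C^{*}(\G)\rtimes_{\alpha^{c}}\R)$ is equivariantly isomorphic to $\M(\G,c)$.
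\item Suppose that $A$ has an approximate identity $\{p_{n}\}$ of $\alpha$-invariant elements with $p_{n}p_{n+1}=p_{n}$. Then the topology of $\W(A,\alpha)$ is that of convergence of $\beta$ and pointwise convergence of $\psi$ on each $A_{n}=\overline{p_{n}Ap_{n}}$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The groupoid $\G\times_{c}\R$ is principal. By Theorem 6.3 and Corollary 6.6 in \cite{C}, applied to the zero homomorphism, its traces are obtained by integrating the canonical conditional expectation against the measures in $\M(\G,c)$. Choose the $e_{n}$ in $C_{c}(X\times\R)$. The expectation then maps $B_{n}$ into $C_{c}(X\times\R)$, and $C_{c}(X\times\R)\subseteq P$. By \eqref{erep} the two topologies agree.

(2) Choose an approximate identity $\{g_{n}\}$ of $C_{0}(\R)$ with $g_{n}\in C_{c}(\R)$ and $g_{n}g_{n+1}=g_{n}$, and put $e_{n}=p_{n}^{2}g_{n}(H)^{2}$. For $a\in(A_{n})_{+}$ the element $g_{n}(H)ag_{n}(H)$ has $e_{n+1}$ as a unit, so it lies in $P$. By \eqref{edual}, $\psi(a)$ is continuous on $\W(A,\alpha)$. Conversely, suppose that a net $(\beta_{k},\psi_{k})$ converges to $(\beta,\psi)$ in the stated sense. By \eqref{edual} each $\tau_{\psi_{k}}(e_{n})$ is eventually bounded. So every subnet of $\tau_{\psi_{k}}$ has a cluster point in $T(B)$, and by Proposition 4.5 in \cite{C} this can only be $\tau_{\psi}$.
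\end{proof}

\section{Groupoid models}\label{smodel}

In this section we realise every Riesz flow by a groupoid. Throughout we put $a_{1}=1$ and $a_{2}=\sqrt2$. The first lemma is a special case of Deny's form of the Choquet--Deny theorem \cite{De}.

\begin{lemma}\label{ldeny}
A continuous function $F:\R\to[0,\infty)$ with $2F(t)=F(t-a_{1})+F(t-a_{2})$ for all $t$ is constant.
\end{lemma}

\begin{proof}
The function $t\mapsto\int_{t-a_{1}}^{t}F+\int_{t-a_{2}}^{t}F$ has derivative zero. So the integrals of $F$ over unit intervals are bounded, and $F$ is a tempered distribution. Its Fourier transform is supported where $e^{-ia_{1}x}+e^{-ia_{2}x}=2$, that is, at $x=0$. Hence $F$ is a polynomial, and the bound on its integrals forces it to be constant.
\end{proof}

The second lemma collects what we need about AF equivalence relations. Apart from its last assertion it goes back to Elliott and Krieger, see \cite{Kr2} and Section III.1 in \cite{Re}.

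\begin{lemma}\label{lAF}
Let $D\neq0$ be a countable dimension group which is a $\Q$-vector space, with order automorphisms $T_{1},T_{2}$. There are an AF equivalence relation $\Hh$ on a locally compact space $Y$, and an additive map $U\mapsto[U]\in D_{+}$ on its compact open subsets, such that
\begin{enumerate}
\item[(a)] $[U]=[U']$ if and only if $U$ and $U'$ are the range and source of a compact open bisection;
\item[(b)] every decomposition $[U]=d+d'$ in $D_{+}$ comes from a partition of $U$;
\item[(c)] every $d\in D_{+}$ is the class of a set disjoint from any given compact open set.
\end{enumerate}
Moreover, there are automorphisms $\varphi_{1},\varphi_{2}$ of $\Hh$ with $[\varphi_{i}U]=T_{i}[U]$ such that no point $y$ is equivalent to $\varphi_{i_{n}}\cdots\varphi_{i_{1}}(y)$ with $n\geq1$.
\end{lemma}

\begin{proof}
By \cite{EHS} the group $D$ comes from a Bratteli diagram. The product of the associated AF relation with the full relation on $\N$ satisfies (a)--(c).

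To lift an order automorphism $T$, call a finite system of matrix units consisting of compact open bisections a \emph{castle}. There is an increasing sequence of castles such that every compact open bisection is a union of matrix units from one of them. A \emph{$T$-copy} of a castle is a castle of the same shape in which $T$ has been applied to the classes of the diagonal sets. If one castle is contained in another, then every $T$-copy of the first extends to a $T$-copy of the second: split the diagonal sets by (b), add the new ones by (c), and join them by (a). Using this alternately for $T$ and $T^{-1}$ along the sequence, we obtain an automorphism of $\Hh$ inducing $T$.

For the last assertion, take the product of $\Hh$ with tail equivalence on $Y'=\prod_{n\geq2}\Z/n\Z$. The new dimension group is $D\otimes\Q=D$, and $[U\times U']$ is $[U]$ times the Haar measure of $U'$. Let both automorphisms act on $Y'$ by adding $(1,1,\dots)$. This preserves Haar measure, and no positive multiple of $(1,1,\dots)$ is eventually zero.
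\end{proof}

The minimality of our models will come from the following condition on a Riesz flow.
\begin{equation}\label{eS}
\parbox{0.83\textwidth}{For all non-zero $d,e\in V_{+}$ and all sufficiently large $\xi\in\R$ there are $k,N\in\N$ with $\theta_{\xi}e\leq N(d+\theta_{k}d)$.}
\end{equation}

\begin{thm}\label{treal}
Let $(V,\theta)$ be a Riesz flow with $V_{+}^{*}\neq\{0\}$, and let $u\in V_{+}$ be non-zero. There are a principal amenable ample groupoid $\G$, a locally constant homomorphism $c:\G\to\R$ and an equivariant isomorphism of cones
\[
V^{*}_{+}\ni\tau\mapsto m_{\tau}\in\M(\G,c).
\]
The unit space contains an open Cantor set $X_{0}$ with $m_{\tau}(X_{0}\times I)=\int_{I}\tau(\theta_{\xi}u)\,d\xi$ for all $\tau$ and all Borel sets $I\subseteq\R$. If \eqref{eS} holds, then $\G$ is minimal.
\end{thm}

\begin{proof}
Choose $D$ as in Lemma \ref{lD}, containing $u$ and invariant under $\theta_{a_{1}}$ and $\theta_{a_{2}}$. Apply Lemma \ref{lAF} to
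\[
T_{i}=\tfrac12\theta_{a_{i}},\qquad i=1,2 .
\]
The rest of the proof has four steps.

\step{Step 1: The groupoid.}
Let $\Omega=\{1,2\}^{\N}$ and $X=\Omega\times Y$. For a word $\mu=\mu_{1}\cdots\mu_{n}$ in $\{1,2\}$ put $a(\mu)=\sum_{j}a_{\mu_{j}}$ and $\varphi_{\mu}=\varphi_{\mu_{n}}\cdots\varphi_{\mu_{1}}$. Define $\iota_{\mu}:X\to X$ by $\iota_{\mu}(\omega,y)=(\mu\omega,\varphi_{\mu}^{-1}y)$, so that $\iota_{\mu}\iota_{\nu}=\iota_{\mu\nu}$. For words $\mu,\nu$ and a compact open bisection $W\subseteq\Hh$ set
\[
Z(\mu,\nu,W)=\{(\iota_{\mu}(\omega,y),\iota_{\nu}(\omega,y'))\ :\ \omega\in\Omega,\ (y,y')\in W\}.
\]
These sets satisfy
\begin{gather}
Z(\mu,\nu,W)=Z(\mu1,\nu1,\varphi_{1}W)\sqcup Z(\mu2,\nu2,\varphi_{2}W),\label{erefine}\\
Z(\mu,\nu,W)Z(\nu,\kappa,W')=Z(\mu,\kappa,WW'),\notag
\end{gather}
so their union $\G$ is an equivalence relation on $X$.

Suppose that $Z(\mu,\nu,W)$ meets $Z(\mu,\nu',W')$. Then one of $\nu,\nu'$ extends the other, say $\nu'=\nu\kappa$, and some $y$ is equivalent to $\varphi_{\kappa}y$. By Lemma \ref{lAF} the word $\kappa$ is empty, and the intersection is $Z(\mu,\nu,W\cap W')$. In view of \eqref{erefine}, the sets $Z(\mu,\nu,W)$ are therefore a basis of compact open bisections for an ample topology on $\G$. It also follows that the values $|\mu|-|\nu|$ and $a(\mu)-a(\nu)$ on $Z(\mu,\nu,W)$ define locally constant homomorphisms $\ell:\G\to\Z$ and $c:\G\to\R$.

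The kernel of $\ell$ is the increasing union of the open subgroupoids given by $|\mu|=|\nu|=n$. Each is the product of a finite full relation, the space $\Omega$ and $\Hh$. So the kernel is amenable, and $\G$ is amenable by Proposition 9.3 in \cite{Sp}.

\step{Step 2: The measures $m_{\tau}$.}
A Radon measure $m$ on $X\times\R$ gives, for each compact open $U\subseteq Y$, a Radon measure $m_{U}(I)=m(\Omega\times U\times I)$ on $\R$. The sets $\iota_{\mu}(\Omega\times U)$ form a basis for $X$. Hence $m$ is invariant if and only if $m_{U}$ depends only on $[U]$ and
\begin{equation}\label{einv}
m(\iota_{\mu}(\Omega\times U)\times I)=m_{U}(I-a(\mu))\quad\text{for all }\mu,U,I .
\end{equation}
In particular an invariant measure is determined by the $m_{U}$.

For $\tau\in V_{+}^{*}$ let $m_{\tau}$ be the Radon measure with
\[
m_{\tau}(\mu\Omega\times U\times I)=2^{-|\mu|}\int_{I}\tau(\theta_{\xi}[U])\,d\xi .
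\]
We have $\iota_{\mu}(\Omega\times U)=\mu\Omega\times\varphi_{\mu}^{-1}U$ and $[\varphi_{\mu}^{-1}U]=2^{|\mu|}\theta_{-a(\mu)}[U]$. So \eqref{einv} holds and $m_{\tau}\in\M(\G,c)$. The map $\tau\mapsto m_{\tau}$ is additive, homogeneous and equivariant. It is continuous and injective because $\tau(\theta_{\xi}d)$ is jointly continuous in $\tau$ and $\xi$.

If $m_{\tau_{k}}\to m_{\tau}$, then Lemma \ref{lharnack}, with $v'$ enlarged to an element of $D_{+}$, shows that the sequence $\tau_{k}$ is pointwise bounded. It is thus relatively compact, and $\tau_{k}\to\tau$. So the map is a homeomorphism onto its image. For $X_{0}$ we take $\Omega\times U_{0}$ with $[U_{0}]=u$.

\step{Step 3: Every invariant measure is some $m_{\tau}$.}
Let $m\in\M(\G,c)$. By (a)--(c), setting $m_{[U]}=m_{U}$ defines an additive map $d\mapsto m_{d}$ on $D_{+}$. For $f\in C_{c}(\R)_{+}$, Lemma \ref{lD} provides $\tau_{f}\in V^{*}_{+}$ with $\tau_{f}(d)=\int f\,dm_{d}$ for $d\in D_{+}$. Write $f_{t}=f(\,\cdot-t)$.

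The set $\Omega\times U$ is the disjoint union of the two sets $\iota_{i}(\Omega\times\varphi_{i}U)$. By \eqref{einv} we get $m_{d}(I)=\frac12\sum_{i}m_{\theta_{a_{i}}d}(I-a_{i})$, and so
\[
\tau_{f_{t}}=\tfrac12\sum_{i=1}^{2}\tau_{f_{t-a_{i}}}\circ\theta_{a_{i}} .
\]
For $v\in V_{+}$ the function $F(t)=\tau_{f_{t}}(\theta_{-t}v)$ is continuous and non-negative, and it satisfies the equation in Lemma \ref{ldeny}. It is therefore constant, which means that $\tau_{f_{t}}=\tau_{f}\circ\theta_{t}$ for \emph{all} real $t$. Computing $\tau_{f*g}$ in two ways we obtain
\begin{equation}\label{esym}
\int g(t)\,\tau_{f}(\theta_{t}d)\,dt=\int f(t)\,\tau_{g}(\theta_{t}d)\,dt\qquad\text{for } f,g\in C_{c}(\R)_{+},\ d\in D_{+}.
\end{equation}

Let $g_{k}$ be continuous probability densities whose supports shrink to $\{0\}$. Given $d\in D_{+}$, choose $f$ and $d'\in D_{+}$ as in Lemma \ref{lharnack}. Then
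\[
\tau_{g_{k}}(d)\leq\int f(t)\,\tau_{g_{k}}(\theta_{t}d')\,dt=\int g_{k}(t)\,\tau_{f}(\theta_{t}d')\,dt\longrightarrow\tau_{f}(d').
\]
So a subsequence of $\tau_{g_{k}}$ converges to some $\tau\in V_{+}^{*}$. Put $g=g_{k}$ in \eqref{esym} and pass to the limit, using joint continuity on the right-hand side. We find $\int f\,dm_{d}=\int f(t)\tau(\theta_{t}d)\,dt$ for all $f$ and $d$. Hence $m=m_{\tau}$.

\step{Step 4: Minimality.}
Assume \eqref{eS}, and let $O\subseteq X$ be open, invariant and non-empty. By (a), whether $\Omega\times U\subseteq O$ depends only on $[U]$. Let $J\subseteq D_{+}$ be the set of classes for which it holds. Then $J$ is hereditary and closed under sums, and hence closed under positive rational multiples. Since $O$ is invariant, it contains $\iota_{\mu}(\Omega\times U)$ if and only if it contains $\Omega\times U$. So $J$ has a non-zero element $d$, and for every $n$
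\[
e\in J\iff\theta_{a(\mu)}e\in J\text{ for all words $\mu$ of length }n .
\]
As $a_{1}=1$, this gives $\theta_{k}d\in J$ for all $k\in\N$. Now let $e\in D_{+}$. We have $a(\mu)\geq|\mu|$, so \eqref{eS} shows that $\theta_{a(\mu)}e\in J$ for all sufficiently long words $\mu$. Thus $e\in J$, and $O=X$.
\end{proof}

We have arrived at the main theorem.

\begin{thm}\label{tmain}
Let $\alpha$ be a flow on a separable $C^{*}$-algebra $A$. There are a principal amenable ample groupoid $\G$ and a locally constant homomorphism $c:\G\to\R$ such that
\[
T(A\rtimes_{\alpha}\R)\cong T(C^{*}(\G)\rtimes_{\alpha^{c}}\R)
\]
equivariantly for the dual flows. In particular there is a KMS equivalence $\Phi$ from $(A,\alpha)$ to $(C^{*}(\G),\alpha^{c})$.

Suppose that $A$ is nuclear, $\beta\neq0$, and $\psi\neq0$ is an extremal $\beta$-KMS weight. If $M_{\psi}$ is of type $\mathrm{III}$, then $M_{\psi}\cong M_{\Phi(\psi)}$. Otherwise both factors are injective and semi-finite.
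\end{thm}

\begin{proof}
If $T(A\rtimes_{\alpha}\R)=\{0\}$, take $\G_{\infty}$ and $c=0$. Otherwise combine Proposition \ref{priesz}, Theorem \ref{treal} and Corollary \ref{ctop}. An equivariant isomorphism of cones preserves eigenvectors and local flows, so it is a KMS equivalence by Lemma \ref{lflow}.

If $A$ is nuclear, then $M_{\psi}$ and $M_{\Phi(\psi)}$ are injective factors with separable preduals and isomorphic flows of weights. The flow of weights detects semi-finiteness \cite{CT}, and it classifies the injective factors of type III \cite{Co,Kr1,Ha}.
\end{proof}

\begin{remark}
The proof also determines the range of the invariant. The cones $T(A\rtimes_{\alpha}\R)$ with their dual flows are exactly the duals of Riesz flows.
\end{remark}

\section{Minimal models}\label{smin}

We now make the groupoid minimal. To do so we discard the traces that grow too fast along the flow, which affects neither the eigenvectors nor their intervals.

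Call an element $u\in V_{+}$ of a Riesz flow \emph{generating} if for every $v\in V$ there are $t_{1},\dots,t_{n}\in\R$, not necessarily distinct, with $\tau(v)\leq\sum_{j}\tau(\theta_{t_{j}}u)$ for all $\tau\in V^{*}_{+}$.

\begin{prop}\label{pmin}
Let $(V,\theta)$ be a Riesz flow with a generating element $u$. Let $C\subseteq V^{*}_{+}$ be a closed invariant convex cone which is a lattice in its own order. There are a minimal principal amenable \'etale groupoid $\G$ over the Cantor set, a locally constant homomorphism $c$, and an isomorphism of bundles
\[
\Phi:\E(C)\to\W(C^{*}(\G),\alpha^{c})
\]
such that $\Phi(\tau)(1)=\tau(u)$, and $\tau$ and $\Phi(\tau)$ have isomorphic local flows, for every eigenvector $\tau$.
\end{prop}

\begin{proof}
For $m\in\Z$ define a lower semi-continuous additive function $\rho_{m}:C\to[0,\infty]$ by
\[
\rho_{m}(\tau)=\int_{\R}e^{m|t|-t^{2}}\tau(\theta_{t}u)\,dt .
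\]
Up to a factor that is bounded above and below, locally uniformly in $\xi$, we have
\begin{equation}\label{eshift}
\rho_{m}(\tau\circ\theta_{\xi})\asymp\int_{\R}e^{m|t|+2\xi t-t^{2}}\tau(\theta_{t}u)\,dt .
\end{equation}
Put $C_{m}=\{\rho_{m}<\infty\}$ and $C_{\infty}=\bigcap_{m}C_{m}$. These are hereditary subcones of $C$, and hence lattices. If $(\beta,\tau)\in\E(C)$, then
\begin{equation}\label{ekappa}
\rho_{m}(\tau)=\kappa_{m}(\beta)\tau(u),\qquad\text{where }\ \kappa_{m}(\beta)=\int_{\R} e^{m|t|+\beta t-t^{2}}dt .
\end{equation}
So $C_{\infty}$ contains $\tau$ and the whole interval $[0,\tau]$. If $C_{\infty}=\{0\}$ we can take $\G_{\infty}$ and $c=0$, so we assume $C_{\infty}\neq\{0\}$.

\step{Step 1: $C_{\infty}$ is the dual of a Riesz flow.}
By Lemma \ref{lharnack} and the choice of $u$, every $v\in V$ is dominated on $C$ by a multiple of $\rho_{0}$. For $m\geq1$ the set $K_{m}=\{\rho_{m}\leq1\}$ is therefore compact, convex and metrisable. The cone over $K_{m}$ is $\{(\tau,r):\rho_{m}(\tau)\leq r<\infty\}\cong C_{m}\times[0,\infty)$. This is a lattice, so $K_{m}$ is a Choquet simplex.

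Let $E_{m}$ be the space of functions in $\Aff(K_{m})$ that vanish at $0$, extended by homogeneity to $C_{m}$. It has interpolation, since an interpolant in $\Aff(K_{m})$ must vanish at $0$. For $j<m$ we have $\rho_{j}\in E_{m}$, because the part of the integral over $|t|>R$ is at most $e^{-R}$ on $K_{m}$. Let $V'$ be the inductive limit of the ordered spaces $E_{m}$ under restriction. For $v\in E_{m}$ we have
\begin{equation}\label{edom}
v\leq\big(\max_{K_{m}}v\big)\rho_{m}\quad\text{on }C_{m},
\end{equation}
so $V'$ is an interpolation space.

Let $\phi$ be a positive functional on $V'$. By \eqref{edom} and the Hahn--Banach theorem, $\phi$ acts on $E_{m}$ as evaluation at a point of $\phi(\rho_{m})K_{m}$. The elements of $V$ separate the points of $C$, so this point does not depend on $m$. Thus $(V')^{*}_{+}=C_{\infty}$. A net converges in $(V')^{*}_{+}$ if and only if it converges in $C$ and each $\rho_{m}$ is eventually bounded on it. It now follows from \eqref{eshift} that $\theta$ induces a Riesz flow on $V'$. By \eqref{ekappa} the bundles $\E(C)$ and $\E((V')^{*}_{+})$ have the same topology.

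\step{Step 2: A smaller positive cone.}
Let $V''$ be the space $V'$ with the positive cone
\[
\{0\}\cup\{v\ :\ v\geq\varepsilon\rho_{-m}\text{ in $V'$ for some $\varepsilon>0$ and }m\in\N\}.
\]
This cone is $\theta$-invariant by \eqref{eshift}. It has the same positive functionals as $V'_{+}$, because it contains $v+\varepsilon\rho_{0}$ for $v\in V'_{+}$ and $\varepsilon>0$. Condition \eqref{esep} holds with $u_{m}=2\rho_{m}$.

For interpolation, let $v_{i}\leq w_{j}$ in $V''$. If some $v_{i}$ equals some $w_{j}$, that element is an interpolant. Otherwise there is an $h_{0}=\varepsilon\rho_{-m}$ with $v_{i}+h_{0}\leq w_{j}-h_{0}$ in $V'$ for all $i,j$, and we interpolate between these elements in $V'$. So $V''$ is a Riesz flow.

To verify \eqref{eS}, let $d,e\in V''_{+}$ be non-zero. Choose $m\in\N$ so that, up to positive constants, $d\geq\rho_{-m}$ and $e\leq\rho_{m}$ in $V'$. If $\xi\geq m$ and $k\geq m+\xi$, then
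\[
m|t|+2\xi t\leq-m|t|\ \text{ for }t\leq0,\qquad m|t|+2\xi t\leq-m|t|+2kt\ \text{ for }t\geq0 .
\]
By \eqref{eshift} we get $\theta_{\xi}e\leq N(d+\theta_{k}d)$ in $V'$ for some $N$. With $N+1$ in place of $N$ the inequality holds in $V''$.

\step{Step 3: The groupoid.}
Apply Theorem \ref{treal} to $V''$ and the element $\rho_{0}$. The resulting groupoid is minimal, and we let $\G$ be its restriction to $X_{0}$. Every compact open set of units is a finite disjoint union of sets that are carried into $X_{0}$ by compact open bisections on which $c$ is constant. So restriction of measures to $X_{0}\times\R$ is an equivariant isomorphism onto $\M(\G,c)$.

Let $(\beta,\tau)\in\E(C)$. By \eqref{ekappa} the image of $m_{\tau}|_{X_{0}\times\R}$ on $\R$ is $\kappa_{0}(\beta)\tau(u)e^{\beta\xi}d\xi$. By \eqref{edual} the corresponding KMS weight takes the value $\kappa_{0}(\beta)\tau(u)$ at $1$. Dividing by the positive continuous function $\kappa_{0}(\beta)$ gives $\Phi$.
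\end{proof}

\begin{thm}\label{tmin}
Let $\alpha$ be a flow on a separable $C^{*}$-algebra $A$. Assume that $A$ is unital, or that $A$ has no non-trivial $\alpha$-invariant closed ideals. Then $(A,\alpha)$ is KMS equivalent to $(C^{*}(\G),\alpha^{c})$, where $\G$ is a minimal principal amenable \'etale groupoid over the Cantor set and $c$ is locally constant. If $A$ is unital, the equivalence can be chosen to map the KMS states onto the KMS states.
\end{thm}

\begin{proof}
If $A$ is unital, put $u=f(H)^{2}$ with $f\in C_{c}(\R)$ real and non-zero. The translates of $u$ generate a closed ideal of $B$ that contains $g(H)$ for all $g\in C_{0}(\R)$, and this ideal is $B$. In the other case $B$ has no non-trivial $\gamma$-invariant closed ideals, by Takai duality, and we let $u$ be any non-zero element of $\Ped(B)_{+}$.

In both cases the translates of $u$ generate a dense algebraic ideal. So every $b\in\Ped(B)$ is a finite sum $\sum_{j}x_{j}\gamma_{t_{j}}(u)y_{j}$, and $|\tau(b)|\leq\sum_{j}\lVert y_{j}x_{j}\rVert\tau(\gamma_{t_{j}}u)$ for all $\tau\in T(B)$. Hence $u$ is generating in the Riesz flow of Proposition \ref{priesz}. Now apply Proposition \ref{pmin} with $C=T(B)$, followed by Lemma \ref{lflow}.

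In the unital case $\Phi(\psi)(1)=\psi(1)\int f(\xi)^{2}e^{\beta\xi}d\xi$ by \eqref{edual}, and we divide $\Phi$ by this integral.
\end{proof}

The algebra $C^{*}(\G)$ in Theorem \ref{tmin} is simple, unital and nuclear. The statement about factors in Theorem \ref{tmain} applies here too, since it uses only KMS equivalence.

\section{The bundle of KMS weights}\label{sbundle}

The purpose of this section is to characterise the bundles $\W(A,\alpha)$ without reference to $C^{*}$-algebras.

Following \cite{ET}, a \emph{proper simplex bundle} is a second countable locally compact Hausdorff space $S$ with a proper continuous map $\pi:S\to\R$ such that each fibre is a Choquet simplex or empty, and the space $\A(S)$ of continuous fibrewise affine functions separates points. The KMS states of a flow on a unital algebra form such a bundle, and every such bundle arises in this way \cite{BEK1,ET,EST}. By Theorem \ref{tmin}, every proper simplex bundle therefore also arises from a diagonal flow on a minimal principal amenable groupoid.

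\begin{defn}
The \emph{cone over} a proper simplex bundle $S$ is
\[
\widehat S=(\R\times\{0\})\cup\{(\pi(x),r\ev_{x}):x\in S,\ r>0\},
\]
with the topology of convergence of $\beta$ and pointwise convergence on $\A(S)$. A \emph{morphism} $\widehat{S'}\to\widehat S$ is a continuous map over $\R$ that is additive and positively homogeneous on each fibre.
\end{defn}

\begin{thm}\label{tbundle}
For a bundle of cones $\W$ over $\R$ the following are equivalent.
\begin{enumerate}
\item $\W\cong\W(A,\alpha)$ for a flow on a separable $C^{*}$-algebra.
\item $\W\cong\W(C^{*}(\G),\alpha^{c})$ for a locally constant homomorphism $c$ on a principal amenable ample groupoid $\G$.
\item $\W$ is isomorphic to the projective limit of a sequence of morphisms $\widehat{S}_{1}\leftarrow\widehat{S}_{2}\leftarrow\cdots$ between cones over proper simplex bundles.
\end{enumerate}
In (2) one can arrange that all non-zero extremal $\beta$-KMS weights with $\beta\neq0$ are of type $\mathrm{III}_{1}$.
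\end{thm}

\begin{proof}
The equivalence of (1) and (2) follows from Theorem \ref{tmain}. Assume (2), and let $p_{n}$ be the characteristic functions of an increasing sequence of compact open sets covering the unit space. By Proposition 4.5 in \cite{C} and Corollary \ref{ctop}, $\W$ is the projective limit of the bundles of KMS functionals on the unital algebras $p_{n}C^{*}(\G)p_{n}$. Each of these is the cone over a bundle of KMS states, so (3) holds.

For the converse, consider first a single proper simplex bundle $S$. Let $\A_{c}(S)$ be the space of compactly supported functions in $\A(S)$, ordered pointwise. By Lemma 4.4 in \cite{ET}, restriction from $\A(S)$ to the affine functions on a fibre is surjective, and $\A(S)$ has interpolation for strict pointwise inequalities.

Given $v_{i}\leq w_{j}$ in $\A_{c}(S)$, we can thus choose $h_{n}\in\A(S)$ inductively with
\[
v_{i}-2^{-n}<h_{n}<w_{j}+2^{-n}\quad\text{and}\quad|h_{n+1}-h_{n}|<2^{-n}.
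\]
The uniform limit is an interpolant, and it has compact support. The functions supported over $[-n,n]$ form a separable normed space whose unit ball is dominated by $\chi\circ\pi$ for some $\chi\in C_{c}(\R)_{+}$. So $\A_{c}(S)$ is an interpolation space. The same bound shows that $\theta_{t}v=e^{t\pi}v$ makes it a Riesz flow.

We claim that its bundle of eigenvectors is $\widehat S$. The points of $\widehat S$ are clearly eigenvectors. Conversely, let $(\beta,\tau)$ be an eigenvector. For $v\geq0$ the functional $g\mapsto\tau((g\circ\pi)v)$ is a compactly supported measure on $\R$ with Laplace transform $e^{\beta t}\tau(v)$. It is therefore concentrated at $\beta$, and so
\begin{equation}\label{econc}
\tau((g\circ\pi)v)=g(\beta)\tau(v)\quad\text{for all }g\in C(\R)\text{ and }v\in\A_{c}(S).
\end{equation}
In particular $\tau(g\circ\pi)$ has the same value $r$ for all $g\in C_{c}(\R)$ with $g(\beta)=1$. Suppose that $v\geq0$ on $\pi^{-1}(\beta)$, and let $\varepsilon>0$. Since $\pi$ is proper, $(g\circ\pi)(v+\varepsilon)\geq0$ for some such $g\geq0$. Hence $\tau(v)\geq-\varepsilon r$, and so $\tau(v)\geq0$. Thus $\tau$ is a positive functional on $\Aff(\pi^{-1}(\beta))$, that is, a multiple of some $\ev_{x}$. By \eqref{econc} the topologies agree as well, and the claim follows.

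Now assume (3), with morphisms $q_{n}:\widehat S_{n+1}\to\widehat S_{n}$. The formula $(q_{n}^{*}v)(x)=q_{n}(\pi(x),\ev_{x})(v)$ defines positive equivariant maps $\A_{c}(S_{n})\to\A_{c}(S_{n+1})$. Their inductive limit $V$ is a Riesz flow, and $V^{*}_{+}$ is the projective limit of the dual cones. Therefore $\E(V^{*}_{+})\cong\W$. Theorem \ref{treal} and Corollary \ref{ctop} give (2), with $\G_{\infty}$ in case $V^{*}_{+}=\{0\}$.

Finally, \eqref{econc} passes from an eigenvector $\tau$ to every $\tau'\in[0,\tau]$, since a measure dominated by a point mass is a point mass. So all local flows are trivial. By Lemma \ref{lflow} the extremal weights are of type $\mathrm{III}_{1}$.
\end{proof}

The \emph{KMS spectrum} of a flow is the set of $\beta$ for which there is a non-zero $\beta$-KMS weight. For unital algebras it is closed, and by Theorem \ref{tmin} it is also closed for simple algebras. In general it need not even be a Borel set.

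\begin{cor}\label{canalytic}
A subset of $\R$ is the KMS spectrum of a flow on a separable $C^{*}$-algebra if and only if it is analytic. Every analytic set is the KMS spectrum of a diagonal flow on a principal amenable ample groupoid.
\end{cor}

\begin{proof}
The non-zero KMS weights form an open subset of the Polish space $\W(A,\alpha)$, so their image in $\R$ is analytic.

Conversely, write an analytic set as the projection of a closed set $Q\subseteq\R\times\N^{\N}$, where $\N=\{1,2,\dots\}$. Let $Q_{n}$ be the closure of the image of $Q$ in $\R\times\N^{n}$. Let $S_{n}$ consist of the pairs $(\beta,m)$, where $m$ is a probability measure on the one-point compactification $\N^{n}\cup\{\infty\}$ that is concentrated on $\{z:(\beta,z)\in Q_{n}\}\cup\{\infty\}$. Since $Q_{n}$ is closed, this is a proper simplex bundle.

Put $w_{n}(z)=z_{1}+\dots+z_{n}$. Define $q_{n}:\widehat S_{n+1}\to\widehat S_{n}$ by restricting a measure to $\N^{n+1}$, dividing it by $w_{n+1}$ and projecting it to $\N^{n}$. This is a morphism, because $1/w_{n+1}$ vanishes at infinity.

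If $(\beta,z)\in Q$, then the point masses at $(z_{1},\dots,z_{n})$ of size $w_{1}(z)\cdots w_{n}(z)$ form a non-zero element of the projective limit over $\beta$. Conversely, let $(m_{n})$ be a non-zero element over $\beta$. No $m_{n}$ has mass at $\infty$, and each atom of $m_{n}$ extends to an atom of $m_{n+1}$. So there is a $z\in\N^{\N}$ with $(\beta,z_{1},\dots,z_{n})\in Q_{n}$ for all $n$. As $Q$ is closed, $(\beta,z)\in Q$. The corollary now follows from Theorem \ref{tbundle}.
\end{proof}

\section{Factor types}\label{stypes}

We end by showing how freely the factor can vary with the temperature, even when the KMS state is always unique.

\begin{thm}\label{ttypes}
Let $K\subseteq\R$ be closed, and let $F_{1},F_{2},\dots$ be closed subsets of $K$ not containing $0$. For each $n$ let $Z_{n}$ be a compact metric space with a continuous flow and an invariant probability measure $\nu_{n}$. Assume that for every $\beta\in K$ the product flow on
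\[
Z(\beta)=\prod_{n\,:\,\beta\in F_{n}}Z_{n}
\]
is uniquely ergodic, the empty product being a point.

Then there is a diagonal flow on a minimal principal amenable \'etale groupoid over the Cantor set which has KMS spectrum $K$ and exactly one $\beta$-KMS state for each $\beta\in K$. For $\beta\neq0$ this state generates the injective factor whose flow of weights is $Z(\beta)$ with its invariant measure.
\end{thm}

\begin{proof}
Let $\phi$ be the product flow on $Z=\prod_{n}Z_{n}$ and put $\nu=\bigotimes_{n}\nu_{n}$. Let $V$ be the vector lattice of continuous functions $g:K\times Z\to\R$ with $|g|\leq Ne^{N|\beta|}$ for some $N$, and set
\[
(\theta_{t}g)(\beta,z)=e^{\beta t}g(\beta,\phi_{\beta t}z).
\]
The space $V$ is the union of the spaces $e^{N|\beta|}C_{0}(K\times Z)$, so it is an interpolation space. Its positive functionals are the Radon measures that integrate every $e^{N|\beta|}$. If $|g|\leq Ne^{N|\beta|}$ and $\varepsilon>0$, then $|\theta_{t}g-g|\leq\varepsilon e^{(N+2)|\beta|}$ for all small $t$. Hence $(V,\theta)$ is a Riesz flow. The function $1$ is generating, since $e^{N|\beta|}\leq\theta_{N}1+\theta_{-N}1$.

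Let $C$ consist of those $m\in V^{*}_{+}$ whose restriction to $(K\setminus F_{n})\times Z$ is, for every $n$, the product of $\nu_{n}$ with a measure in the remaining coordinates. This cone is invariant, and it is closed because $K\setminus F_{n}$ is open in $K$. It is stable under maxima, minima and positive differences of measures, so it is a lattice.

Let $(\beta,m)\in\E(C)$ with $m\neq0$. The marginal of $m$ on $K$ has Laplace transform $m(\theta_{t}1)=e^{\beta t}m(1)$. So $\beta\in K$ and $m$ is concentrated on $\{\beta\}\times Z$. By the definition of $C$, the measure $m$ is the product of a measure $m'$ on $Z(\beta)$ with the $\nu_{n}$ for which $\beta\notin F_{n}$. If $\beta\neq0$ then $m'$ is invariant, and if $\beta=0$ then $Z(\beta)$ is a point. In both cases $m$ is a multiple of $\delta_{\beta}\otimes\nu$. Conversely, this measure is an eigenvector in $C$ for each $\beta\in K$.

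The interval $[0,\delta_{\beta}\otimes\nu]$ in $C$ consists of the measures $\delta_{\beta}\otimes h\nu$ with $h\in L^{\infty}(Z(\beta))$ and $0\leq h\leq1$. The local flow acts by $h\mapsto h\circ\phi_{-\beta t}$. The theorem follows from Proposition \ref{pmin} and Lemma \ref{lflow}.
\end{proof}

\begin{cor}\label{ctypes}
Consider flows on unital separable $C^{*}$-algebras with exactly one $\beta$-KMS state $\omega_{\beta}$ for every $\beta\in\R$.
\begin{enumerate}
\item For every function $\lambda:\Q\setminus\{0\}\to[0,1]$ there is such a flow for which $\omega_{\beta}$ is of type $\mathrm{III}_{\lambda(\beta)}$ for rational $\beta\neq0$, and of type $\mathrm{III}_{1}$ for irrational $\beta$.
\item A set $G\subseteq\R\setminus\{0\}$ equals $\{\beta\neq0:\omega_{\beta}\text{ is of type }\mathrm{III}_{1}\}$ for some such flow if and only if it is a $G_{\delta}$ set.
\end{enumerate}
In both cases the flow can be chosen diagonal, on a minimal principal amenable \'etale groupoid over the Cantor set.
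\end{cor}

\begin{proof}
(1) Enumerate the non-zero rationals as $\beta_{1},\beta_{2},\dots$, and apply Theorem \ref{ttypes} with $K=\R$ and $F_{n}=\{\beta_{n}\}$. Let $Z_{n}$ be a point if $\lambda(\beta_{n})=1$, a circle with period $-\log\lambda(\beta_{n})$ if $0<\lambda(\beta_{n})<1$, and an irrational linear flow on the $2$-torus if $\lambda(\beta_{n})=0$.

(2) If $G$ is a $G_{\delta}$ set, write its complement in $\R\setminus\{0\}$ as a countable union of sets $F_{n}$ that are closed in $\R$. Let the $Z_{n}$ be circles rotating with rationally independent frequencies. Every $Z(\beta)$ is then uniquely ergodic. For $\beta\neq0$ it is a point exactly when $\beta\in G$, so Theorem \ref{ttypes} applies.

Conversely, take any flow with unique KMS states. Then $\omega_{\beta}$ depends continuously on $\beta$, and by Corollary \ref{ctop} so does $\tau_{\beta}:=\tau_{\omega_{\beta}}$. The set
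\[
L=\{(\beta,\tau')\in\R\times T(B):\tau'\in[0,\tau_{\beta}]\}
\]
is metrisable, and it is $\sigma$-compact by Lemma \ref{lD}. Its subset $L_{0}=\{(\beta,r\tau_{\beta}):0\leq r\leq1\}$ is closed. So the image of $L\setminus L_{0}$ in $\R$ is $\sigma$-compact. By Lemma \ref{lflow}, a number $\beta\neq0$ lies outside this image exactly when $\omega_{\beta}$ has trivial flow of weights, that is, when it is of type $\mathrm{III}_{1}$.
\end{proof}

\begin{remark}
Every ergodic probability measure preserving flow has a uniquely ergodic model \cite{DE}. In part (1) we can therefore prescribe, at each non-zero rational $\beta$, any injective factor whose flow of weights has an invariant probability measure in its measure class.
\end{remark}

\end{document}
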